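\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}

\begin{document}

\title{\bf The Unique Vacuum with Spontaneous CP Violation\\ in Minimal SUSY SO(10)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The vacua with spontaneous $CP$ violation are classified in minimal renormalizable $SUSY\ SO(10)$. With real couplings and the $MSSM$ at low energies there is exactly one conjugate pair of them. It is given by the only positive root of an integer polynomial of degree 17, which fixes two ratios of couplings and the phase of the $B-L$ breaking $VEV$s. This vacuum induces an unsuppressed $CKM$ phase. It also obeys an exact determinant sum rule which, for the observed quark hierarchies, requires $m_em_\mu m_\tau>13\,m_dm_sm_b$ at the $GUT$ scale. Without threshold corrections the data give 2.3 in place of 13. When a ${\bf 120}$ is added, the isolated solution extends to an explicit continuous family with all couplings real.
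\end{abstract}

\section*{Introduction}

A $GUT$ with spontaneous $CP$ violation ($SCPV$)~\cite{Lee} at the high scale has to pass three tests:

1) {\em The vacuum} must carry a phase that no gauge transformation removes.

2) {\em The Higgs doublets} must be light in that vacuum, for real couplings.

3) {\em The fermion mass matrices} must inherit the phase and agree with the data.

{\em Which of these tests can minimal renormalizable $SUSY\ SO(10)$ pass?}

Achiman~\cite{Ach} proposed that in this model the $VEV$s responsible for the right-handed ($RH$) neutrino masses develop phases in some region of parameter space, and that the $CKM$ phase follows from them. Aulakh and Garg~\cite{AG} observed that the vacuum equations have complex solutions for real couplings. In the model extended by a ${\bf 120}$ they found, however, that the fine-tuned mass of the ${\bf 10}$ is then complex. They concluded that the reality of the other couplings could not be attributed to a $CP$ symmetry.

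I will prove that the first two tests are passed together at one point, and only there. At that point the third test can be studied exactly, for all Yukawa matrices at once.

\section*{Why is a complex $VEV$ not enough?}

Let $\Delta=\sigma e^{i\alpha}$ and $\bar\Delta=\sigma e^{i\bar\alpha}$ be the $VEV$s that break $B-L$.

1) The difference $\alpha-\bar\alpha$ is shifted by a $B-L$ gauge transformation. Only $\alpha+\bar\alpha$ is physical.

2) $F$-flatness expresses $\Delta\bar\Delta$ as a real polynomial in the $VEV$s of the ${\bf 210}$, see (\ref{F}) below. If those are real, so is $\Delta\bar\Delta$. The ansatz of~\cite{Ach}, in which $\Delta$ and $\bar\Delta$ alone are complex, therefore cannot break $CP$ in a supersymmetric vacuum.

3) If the ${\bf 210}$ is complex, so is the determinant of the doublet mass matrix. Its vanishing is two real conditions, and a real mass of the ${\bf 10}$ can take care of only one.

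\section*{The minimal renormalizable $SUSY\ SO(10)$}

This section collects the known results that I need. The Higgs fields are $H({\bf 10})$, $\Phi({\bf 210})$, $\Sigma({\bf 126})$ and $\overline\Sigma(\overline{\bf 126})$~\cite{minimal}. With the contractions and normalization of~\cite{BMSV},
\begin{align}
W={}&\frac{M_\Phi}{4!}\Phi^2+\frac{\lambda_\Phi}{4!}\Phi^3+\frac{M_\Sigma}{5!}\Sigma\overline\Sigma+\frac{\lambda_\Sigma}{4!}\Phi\Sigma\overline\Sigma\nonumber\\
&+M_HH^2+\frac1{4!}\Phi H(\kappa\Sigma+\bar\kappa\overline\Sigma)+\Psi_i(Y_{10}^{ij}H+Y_{126}^{ij}\overline\Sigma)\Psi_j\ .
\end{align}
On the tensors, $CP$ is complex conjugation combined with the reflection of the five even axes. It conjugates each of the singlet $VEV$s below. The Yukawa invariants are normalized so that $CP$ invariance means that {\em all couplings are real}. Their signs are free, and $M_\Phi,\lambda_\Phi,\lambda_\Sigma\neq0$. Define
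$$
\xi=\frac{\lambda_\Phi M_\Sigma}{\lambda_\Sigma M_\Phi}\ ,\qquad
\mu=\frac{4\lambda_\Phi\lambda_\Sigma M_H}{M_\Phi}\ ,\qquad
S=\frac{\lambda_\Phi\lambda_\Sigma}{M_\Phi^2}\,\Delta\bar\Delta\ .
$$

{\em The vacua.} Let $\phi_1,\phi_2,\phi_3$ be the $VEV$s of $\Phi(1,1,1)$, $\Phi(15,1,1)$, $\Phi(15,1,3)$ in units of $M_\Phi/\lambda_\Phi$. They correspond to $p,a,-\omega$ of~\cite{BMSV}. $D$-flatness gives $|\Delta|=|\bar\Delta|$. For $\Delta\ne0$, $F$-flatness gives
\begin{equation}\label{F}
-S=2\phi_1+6\phi_3^2=2\phi_2+2\phi_2^2+4\phi_3^2=2\phi_3(1+\phi_1+2\phi_2)\ ,\qquad \xi+\phi_1+3\phi_2+6\phi_3=0\ .
\end{equation}
Every solution whose unbroken group is that of the standard model ($SM$) has the form~\cite{minimal,BMSV}
\begin{equation}\label{vev}
\phi_1=\frac{x(5x^2-1)}{(1-x)^2},\quad \phi_2=\frac{x^2+2x-1}{1-x},\quad \phi_3=x,\quad S=\frac{2x(1-3x)(1+x^2)}{(1-x)^2},
\end{equation}
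where
\begin{equation}\label{cubic}
8x^3-15x^2+14x-3+\xi(1-x)^2=0\ .
\end{equation}

{\em The doublets.} Their mass matrix~\cite{BMSV,AGir} is reproduced in Appendix B. Its determinant vanishes exactly when
\begin{equation}\label{tune}
\mu\,(x-1)\,p_3\,p_5=2\kappa\bar\kappa\,p_{10}\ .
\end{equation}
The polynomials here and below are those of~\cite{BMSV2}:
\begin{align*}
p_2&=(2x-1)(x+1),\qquad p_3=12x^3-17x^2+10x-1,\qquad p_4=(3x-1)(x^3+5x-1),\\
p_5&=9x^5+20x^4-32x^3+21x^2-7x+1,\\
p_{10}&=90x^{10}-858x^9+2009x^8-3073x^7+4479x^6-5018x^5\\
&\qquad+3618x^4-1545x^3+377x^2-50x+3\ .
\end{align*}

{\em The fermions.} The composition of the light doublets is given in eq.~(A5) of~\cite{BMSV2}. For $p_3p_5\neq0$ it leads to
\begin{equation}\label{mass}
\begin{array}{ll}
M_d=c_d(h+z_df)\ ,\qquad & M_\ell=c_d(h-3z_df)\ ,\\[3pt]
M_u=c_u(h+z_uf)\ , & M^D_\nu=c_u(h-3z_uf)\ ,
\end{array}
\qquad M_{\nu_R}\propto f\bar\Delta\ ,
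\end{equation}
\begin{equation}\label{z}
z_d=\frac{(x-1)p_2}{p_3}\ ,\qquad z_u=\frac{(x-1)p_4}{p_5}\ .
\end{equation}
Here $h=Y_{10}$, and $f$ is $(\kappa/\lambda_\Sigma)Y_{126}$ times a numerical constant. That constant is real, because $CP$ sends $x$ to $x^*$ and conjugates the mass matrices. Thus $h$ and $f$ are real symmetric matrices.

By an {\em $MSSM$ vacuum} I mean a solution (\ref{vev}) that leaves just the $SM$ group unbroken and in which the only massless Higgs fields, apart from the eaten ones, are one pair of doublets.

\section*{There is exactly one solution with $SCPV$}

Let
\begin{align}
P(k)={}&720k^{17}-6672k^{16}+36480k^{15}-149100k^{14}+503383k^{13}-1361810k^{12}\nonumber\\
&+3161719k^{11}-6068829k^{10}+10053492k^9-13978004k^8+16705144k^7\nonumber\\
&-16756840k^6+14205904k^5-9915904k^4+5588736k^3-2439168k^2\nonumber\\
&+737280k-131072\ .\label{P}
\end{align}
Appendix A proves that $P$ has a single positive root, $k_0\simeq0.73688$.

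{\bf Result 1.} {\em With real couplings, a $CP$ violating $MSSM$ vacuum can exist only if $\kappa\bar\kappa\ne0$ and
\begin{equation}\label{point}
\xi=\frac8{k_0}+8k_0-4k_0^2-9\simeq5.580\ ,\qquad
\frac{\mu}{\kappa\bar\kappa}=\left.\frac{2p_{10}}{(x-1)p_3p_5}\right|_{x_0}\simeq-16.58\ .
\end{equation}
The vacuum is then $x_0$ or $x_0^*$, where
\begin{equation}\label{x0}
x_0=1+\frac{k_0}{4}\left(k_0-2+i\sqrt{8/k_0-(k_0-2)^2}\right)\simeq0.7673+0.5606\,i\ .
\end{equation}
Conversely, if (\ref{point}) holds, these two are $CP$ violating $MSSM$ vacua for all but finitely many values of $\lambda_\Sigma/\lambda_\Phi$.}

The proof has four steps.

1) {\em Real $x$ conserves $CP$.} In that case the $\phi_i$ and $\Delta\bar\Delta$ are real. A $B-L$ rotation makes $\Delta$ real, and then every $VEV$ is real.

2) {\em The non-real solutions lie on a simple curve.} Put $x=1+1/w$. The cubic (\ref{cubic}) becomes
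$$
4w^3+8w^2+(9+\xi)w+8=0\ .
$$
The sum and the product of its roots both equal $-2$, whatever $\xi$ is. If the roots are $w$, $w^*$ and a real number $-k$, then
\begin{equation}\label{curve}
w+w^*=k-2\ ,\qquad |w|^2=\frac2k\ ,\qquad \xi=\frac8k+8k-4k^2-9\ .
\end{equation}
The pair is non-real exactly when $k>0$ and $k(k-2)^2<8$, that is for $0<k<3.509\ldots$. On this interval $d\xi/dk=-8(1-k^2+k^3)/k^2<0$. So $k$ covers once the known range $\xi>-27.917$ of complex solutions~\cite{AG}.

3) {\em A light doublet selects one point of the curve.} In terms of $w$, condition (\ref{tune}) reads
\begin{equation}\label{EN}
\mu E=\kappa\bar\kappa N\ ,\qquad E=w^{10}(x-1)p_3p_5\ ,\qquad N=2w^{10}p_{10}\ ,
\end{equation}
where $E$ and $N$ are real polynomials in $w$. Appendix A shows that along the curve
\begin{equation}\label{key}
\Im(NE^*)=-\frac{12}{k^9}\,P(k)\,\Im w\ .
\end{equation}
A zero of $E$ on the curve would therefore have to lie at $k_0$. But at $x_0$ one has $w^3p_3\simeq-6.46+0.96i$ and $w^5p_5\simeq126-19i$. Hence $E$ never vanishes on the curve.

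If $\kappa\bar\kappa=0$, eq.~(\ref{EN}) now forces $\mu=0$. A pair of colour triplets is then massless (Appendix B), and the vacuum is not an $MSSM$ one.

If $\kappa\bar\kappa\neq0$, the ratio $g=N/E$ must equal the real number $\mu/\kappa\bar\kappa$. By (\ref{key}), $g$ is real if and only if $k=k_0$. Inserting $k_0$ in (\ref{curve}) and using $x=1+kw^*/2$ gives (\ref{point}) and (\ref{x0}).

4) {\em This point is a $CP$ violating $MSSM$ vacuum.} All $F$ and $D$ terms vanish, so it is an absolute minimum of the supersymmetric potential. The doublet determinant vanishes, while the $3\times3$ minor complementary to $H$ is proportional to $p_3p_5\neq0$. Exactly one doublet pair is thus massless. The other multiplets are heavy (Appendix B). Finally,
\begin{equation}\label{phase}
S(x_0)\simeq3.70+16.46\,i\ ,\qquad\hbox{so that}\qquad \alpha+\bar\alpha\simeq77^\circ \pmod{180^\circ}\ .
\end{equation}
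The gauge invariant $\langle\Sigma\overline\Sigma\rangle$ is not real, so no gauge transformation maps the vacuum to its $CP$ image. This completes the proof.

Three comments are in order.

$\bullet$ The $B-L$ breaking $VEV$s do carry a phase, as was hoped in~\cite{Ach}. It is a fixed number, and it comes with fixed phases in the ${\bf 210}$.

$\bullet$ The ratios $\xi$ and $\mu/\kappa\bar\kappa$ are invariant under rescalings of the superfields. By the non-renormalization theorem~\cite{GSR}, (\ref{point}) holds to all orders of perturbation theory as long as $SUSY$ is unbroken.

$\bullet$ For the couplings (\ref{point}), the third root $w=-k_0$ gives a $CP$ conserving vacuum. There $g\simeq6.1$, so all doublets are heavy. For these couplings, {\em every} $MSSM$ vacuum violates $CP$.

\section*{The phase reaches the $CKM$ matrix}

At $x_0$, eq.~(\ref{z}) gives
\begin{equation}\label{znum}
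z_u\simeq0.4926+0.2337\,i\ ,\qquad z_d\simeq0.6711+0.6829\,i\ .
\end{equation}
Complex mass matrices need not violate $CP$, so let me examine the Jarlskog invariant $J$~\cite{Jarl}.

{\bf Result 2.} {\em In this vacuum $J\neq0$ for all real $h,f$ outside a set of measure zero.}

The quantity $\det[M_uM_u^\dagger,M_dM_d^\dagger]$ is a polynomial in the entries of $h$ and $f$. It is therefore enough to find one case where it is not zero. Take $h={\rm diag}(h_1,h_2,h_3)$ with $0<h_1<h_2<h_3$, and $f$ small and off-diagonal. The off-diagonal entries of $(h+zf)(h+zf)^\dagger$ are $f_{ij}(zh_j+z^*h_i)+O(f^2)$. First order perturbation theory gives, with $\delta=z_d-z_u$,
$$
V_{ij}=f_{ij}\,\frac{\delta h_j+\delta^*h_i}{h_j^2-h_i^2}+O(f^2)\qquad(i\ne j)\ .
$$
Hence
$$
J=f_{12}f_{23}f_{13}\,\frac{\Im\left[(\delta h_2+\delta^*h_1)(\delta h_3+\delta^*h_2)(\delta^*h_3+\delta h_1)\right]}{(h_2^2-h_1^2)(h_3^2-h_2^2)(h_3^2-h_1^2)}+O(f^4)\ .
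$$
For $h_1\ll h_2\ll h_3$ the square bracket approaches $h_2h_3^2|\delta|^2\delta$, and $\arg\delta\simeq68^\circ$. This proves the statement and shows that the phase is not suppressed. The example is not a fit to the quark masses.

The $RH$ neutrino decays also violate $CP$. In a real basis with $f$ diagonal, and for $i\neq j$,
$$
(M_\nu^{D\dagger}M_\nu^D)_{ij}=|c_u|^2\left[(h^2)_{ij}-3h_{ij}(z_uf_j+z_u^*f_i)\right].
$$
The square of this entry is generically non-real, as leptogenesis~\cite{FY} requires.

\section*{Can this vacuum give the charged fermion masses?}

Since $z_u$ and $z_d$ are now fixed numbers, the reality of $h$ and $f$ is a strong constraint.

{\bf Result 3.} {\em In this vacuum, for all real Yukawa matrices and any $\tan\beta$, the tree level masses at the $GUT$ scale satisfy}
\begin{equation}\label{bound}
m_em_\mu m_\tau\ \ge\ 13.9\;m_dm_sm_b-400\;\frac{m_um_c}{m_t^2}\,m_b^3\ .
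\end{equation}

Measure the masses in units of $|c_d|$, and put $z_e=-3z_d$ and
$$
C(z)=\det(h+zf)\ .
$$
This is a polynomial of degree at most three with {\em real} coefficients. Its values at $z_d$ and $z_u$ also give its values at $z_d^*$ and $z_u^*$, and so determine it completely. Lagrange interpolation at $(z_1,\dots,z_4)=(z_d,z_d^*,z_u,z_u^*)$ yields the exact sum rule
\begin{equation}\label{sum}
C(z_e)=L_1C(z_d)+L_2C(z_d)^*+L_3C(z_u)+L_4C(z_u)^*\ ,\qquad L_i=\prod_{j\neq i}\frac{z_e-z_j}{z_i-z_j}\ .
\end{equation}
It holds in any model with one real $Y_{10}$ and one real $Y_{126}$, provided the four points are distinct. At $x_0$ the distances are
$$
\begin{array}{llll}
|z_e-z_d|\simeq3.8299,&|z_e-z_d^*|\simeq3.0120,&|z_e-z_u|\simeq3.3896,&|z_e-z_u^*|\simeq3.0942,\\[3pt]
|z_d-z_u|\simeq0.4833,&|z_d-z_u^*|\simeq0.9338,&|z_d-z_d^*|\simeq1.3658,&|z_u-z_u^*|\simeq0.4674 .
\end{array}
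$$
They give $|L_1|\simeq51.25$, $|L_2|\simeq65.16$, $|L_3|\simeq169.2$ and $|L_4|\simeq185.3$. Now $|C(z_e)|=m_em_\mu m_\tau$ and $|C(z_d)|=m_dm_sm_b$. By the triangle inequality,
\begin{equation}\label{tri}
m_em_\mu m_\tau\ge13.9\,m_dm_sm_b-355\,|C(z_u)|\ .
\end{equation}

It remains to bound $|C(z_u)|$ without knowing $c_u$. Let $X=h+z_uf$, and let $\|X\|$ be its largest singular value. Since $X$ is proportional to $M_u$,
$$
|C(z_u)|=\frac{m_um_c}{m_t^2}\,\|X\|^3\ .
$$
Using the reality of $h$ and $f$ once more,
$$
(z_u-z_u^*)(h+z_df)=(z_d-z_u^*)X-(z_d-z_u)X^*\ .
$$
As $\|X^*\|=\|X\|$, this implies
$$
m_b\ge\frac{|z_d-z_u^*|-|z_d-z_u|}{|z_u-z_u^*|}\,\|X\|\ge0.963\,\|X\|\ .
$$
Finally $355/0.963^3<400$, and (\ref{bound}) follows from (\ref{tri}).

{\em Comparison with the data.} For $SUSY$ at 3 TeV and no threshold corrections, the $GUT$ scale ratios are~\cite{AHS}
$$
m_e/m_d=0.410\pm0.007\ ,\qquad m_\mu/m_s=4.33\pm0.06\ ,\qquad m_\tau/m_b\simeq1.31\ .
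$$
Their product is $2.33$. The last term of (\ref{bound}) is controlled by $\epsilon=m_um_cm_b^2/(m_t^2m_dm_s)$, which is $1.5\times10^{-3}$ at $M_Z$~\cite{AHS}. One-loop running to the $GUT$ scale lowers $\epsilon$ as long as $y_b\le y_t$. With $\epsilon\le1.6\times10^{-3}$ the bound reads
$$
\frac{m_em_\mu m_\tau}{m_dm_sm_b}\ge13.9-400\,\epsilon>13.2\ .
$$
It is violated by a factor of more than five.

One can estimate the effect of $SUSY$ thresholds with the approximate prescription of~\cite{AHS}. It divides $m_{d,s}$ by $1+\eta_q$ and $m_b$ by $1+\eta_b$. Neglecting the smaller leptonic corrections, one would need
$$
(1+\eta_q)^2\left[2.33\,(1+\eta_b)+\frac{0.64}{(1+\eta_b)^2}\right]\ge13.9\ .
$$
For $|\eta_{q,b}|\le0.5$, the size quoted in~\cite{AHS} for $\tan\beta=50$, the left side stays below $8.6$. A common correction would have to be almost $80\%$.

$SCPV$ in the minimal model is therefore excluded by the charged fermion masses, unless the threshold corrections at the $SUSY$ or the $GUT$ scale are exceptionally large.

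\section*{With a ${\bf 120}$ the solution becomes a family}

Add $D({\bf 120})$ with a real Yukawa matrix and the real couplings
$$
W_D=\frac{M_D}{2\cdot3!}D_{ijk}D_{ijk}+\frac{\lambda_D}{3!}D_{ijk}H_m\Phi_{mijk}\ .
$$
Its other allowed couplings are not needed and I set them to zero. The ${\bf 120}$ contains no $SM$ singlet, so the vacua (\ref{vev}) are unchanged.

{\bf Result 4.} {\em Fix $\kappa\bar\kappa\neq0$ and a value of $\lambda_\Sigma/\lambda_\Phi$ allowed in Result 1. For all but finitely many $\xi$ on the complex branch, there are real $M_H$, $M_D$, $\lambda_D$ for which the non-real roots of (\ref{cubic}) are $CP$ violating $MSSM$ vacua.}

Integrating out $D$ adds $-(\lambda_D^2/2M_D)(H_m\Phi_{mijk})^2/3!$ to $W$. A given $SO(4)$ index occurs in one component of $\langle\Phi\rangle$ of size $\phi_1$ and in three of size $\phi_3$. For the doublets the only effect is thus a shift of $M_H$, and (\ref{EN}) becomes
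$$
\mu-\nu\,\chi=\kappa\bar\kappa\,g\ ,\qquad \chi=\phi_1^2+3\phi_3^2\ ,\qquad \nu=\frac{2\lambda_\Sigma\lambda_D^2M_\Phi}{\lambda_\Phi M_D}\ .
$$
The cubic gives $\phi_1=6-\xi+6w-3/w$, and $\phi_3=1+1/w$. With (\ref{curve}) one finds
$$
\Im\chi=\frac{3Q(k)}{k}\,\Im w\ ,\qquad Q(k)=3k^4+10k^3-6k^2+28k-32\ .
$$
$Q$ is increasing for $k>0$ and has one positive zero. Away from it, the light doublet condition has the real solution
\begin{equation}\label{120}
\nu=\kappa\bar\kappa\,\frac{k\,P(k)}{U(k)V(k)Q(k)}\ ,\qquad \mu=\kappa\bar\kappa\Re g+\nu\Re\chi\ .
\end{equation}
Here I used (\ref{Img}). The polynomials $U$ and $V$ are given in Appendix A and are positive on the curve. Both signs of $\nu$ are available through the sign of $M_D$.

Along (\ref{120}), $\Im S/\Im w$ is a rational function of $k$. So is the squared modulus of the product of the non-Goldstone eigenvalues of each of the other mass matrices, since it is symmetric in $w$ and $w^*$. None of these functions vanishes at $k_0$, where $\nu=0$ and Result 1 applies. Each has therefore only finitely many zeros, which proves the statement.

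For $\nu\neq0$ the light doublets have components in the ${\bf 120}$. A third Yukawa matrix then enters (\ref{mass}), and the sum rule (\ref{sum}) no longer applies. I have not shown that this family fits the data.

\section*{Remarks on earlier work}

The parametrization by $x$, the spectrum and the polynomials $p_i$ come from~\cite{minimal,BMSV,AGir,BMSV2}. The idea of taking $CP$ violation from a complex root of the real cubic is due to Aulakh and Garg~\cite{AG}. Achiman~\cite{Ach2} took it up and proposed to select $x$ by minimizing a potential. In the supersymmetric limit all roots have zero energy, and here the selection comes from the light doublets. To my knowledge the reality condition on $M_H$ has not been solved before. Results 1 and 4 show that it can be met.

The minimal model with low scale $SUSY$ is already known to give too small neutrino masses, even with complex couplings~\cite{nogo}. Result 3 is independent of this, since it does not use neutrino data or proton decay. Charged fermion sum rules and matrix invariants are standard tools in fits with complex Yukawa couplings~\cite{fits}. The new ingredient in (\ref{sum}) is the reality of $C(z)$.

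Grimus and K\"uhb\"ock~\cite{GK} fitted real Yukawa matrices, including that of the ${\bf 120}$, with the phases of the $VEV$s as an input. Without $SUSY$, Gao~\cite{Gao} noted that the phase of the ${\bf 126}$ $VEV$ is removable and broke $CP$ at the weak scale. A non-$SUSY$ model with $SCPV$ at the $GUT$ scale is given in~\cite{BFS}.

\section*{Does this vacuum help with the strong $CP$ problem?}

It does not. Real couplings remove the bare $\Theta$ but not the phase of the quark determinant, as is also noted in~\cite{Ach2}. At the tree level
$$
\bar\Theta=\Theta_0+\arg\left[C(z_u)C(z_d)\right],
$$
where $\Theta_0$ does not depend on the Yukawa matrices. For $h=1$ and $f=t\cdot1$ the second term is $3\arg[(1+tz_u)(1+tz_d)]$. It varies with $t$ because $\Im(z_u+z_d)\neq0$. So $\bar\Theta$ is generically nonzero, and further structure is needed, as in~\cite{NB,MMS}.

The $U(1)_{PQ}$ version written in~\cite{Ach} has $M_H=\bar\kappa=0$. By Appendix B it has massless colour triplets for every $x$, unless more fields are added.

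\section*{Conclusions}

Minimal renormalizable $SUSY\ SO(10)$ can break $CP$ spontaneously and leave the $MSSM$ at low energies, but only at the point (\ref{point}). The phase of $\Delta\bar\Delta$ is then fixed, and $CP$ is generically violated both in the $CKM$ matrix and in $RH$ neutrino decays.

The same vacuum makes the product of the charged lepton masses too large by a factor of more than five, before threshold corrections. With a ${\bf 120}$ this bound no longer applies and $SCPV$ is possible along the complex branch. The couplings (\ref{120}) provide a starting point for a fit with an exact $CP$ symmetry.

\section*{Appendix A: the polynomial $P$ and its positive root}

Define
\begin{align*}
P_3&=w^3p_3=4w^3+12w^2+19w+12\ ,\\
P_5&=w^5p_5=12w^5+64w^4+135w^3+138w^2+65w+9\ ,\\
N_3&=4w^2+6w+1\ ,\qquad N_5=91w^4+426w^3+600w^2+191w-102\ .
\end{align*}
Then $E=wP_3P_5$, and the partial fractions of $g=N/E$ are
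\begin{equation}\label{pf}
g=\frac{4w}3+\frac5{3w}-\frac{76}9-5\,\frac{N_3}{P_3}+\frac49\,\frac{N_5}{P_5}\ .
\end{equation}
On the curve $w^2=(k-2)w-2/k$, so every polynomial reduces to a linear one:
\begin{align*}
P_3&=(4k^2-4k+11-8/k)\,w+4-8/k\ ,\\
N_3&=(4k-2)\,w+1-8/k\ ,\\
P_5&=(12k^4-32k^3+39k^2-90k+41-46/k+48/k^2)\,w\\
&\qquad-24k^2+16k-37+40/k+64/k^2\ ,\\
N_5&=(91k^3-120k^2-12k-397-124/k)\,w-182k-226-224/k+364/k^2\ .
\end{align*}
For real $a,b,c,d$,
$$
|aw+b|^2=\frac{2a^2}k+(k-2)ab+b^2\ ,\qquad \Im[(cw+d)(aw+b)^*]=(cb-da)\Im w\ .
$$
Therefore
$$
|P_3|^2=\frac{2U}{k^3},\qquad |P_5|^2=\frac V{k^5},\qquad \frac{\Im(N_3P_3^*)}{\Im w}=-\frac R{k^2},\qquad \frac{\Im(N_5P_5^*)}{\Im w}=\frac{3T}{k^4},
$$
with
\begin{align*}
R={}&4k^4-52k^3+83k^2-112k+64\ ,\\
U={}&24k^6-72k^5+190k^4-280k^3+305k^2-208k+64\ ,\\
T={}&408k^8-815k^7-562k^6+1866k^5-9639k^4+9408k^3-14916k^2+6520k-5824\ ,\\
V={}&108k^{10}-504k^9+2487k^8-6104k^7+13971k^6-21135k^5\\
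&+28806k^4-27000k^3+22344k^2-10880k+4608\ .
\end{align*}
Multiplying out, one finds $[(8-5k)U+15kR]\,V+8kTU=-18P$. Hence (\ref{pf}) gives
\begin{equation}\label{Img}
\frac{\Im g}{\Im w}=\frac43-\frac{5k}6+\frac{5kR}{2U}+\frac{4kT}{3V}=-\frac{3P}{UV}\ .
\end{equation}
Multiplication by $|E|^2=4UV/k^9$ gives (\ref{key}) where $UV\neq0$, and then on the whole curve by continuity.

To count the roots, write
$$
P(1+t)=\sum_ja_jt^j\ ,\qquad (1+t)^{17}P\Big(\frac1{1+t}\Big)=\sum_jb_jt^j\ .
$$
The coefficients are
$$
\begin{array}{r|r|r||r|r|r}
j&a_j&b_j&j&a_j&b_j\\ \hline
0&185459&185459&9&8840112&-504388732\\
1&1701586&1451217&10&3671682&-441425760\\
2&6628914&4625962&11&1374097&-316598952\\
3&16125277&5230233&12&524789&-185171248\\
4&27573503&-13640145&13&223663&-86860800\\
5&35477631&-77532657&14&87060&-31654144\\
6&35357704&-198060916&15&27648&-8468480\\
7&27878802&-348713437&16&5568&-1490944\\
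8&17483785&-469380224&17&720&-131072
\end{array}
$$
All $a_j$ are positive, so there is no root with $k\ge1$. The $b_j$ change sign once, so by Descartes' rule there is exactly one root with $0<k<1$, and it is simple. The second polynomial is positive at $t=0.3570$ and negative at $t=0.3571$. Its zero is $t\simeq0.35707$, which gives $k_0\simeq0.73688$.

\section*{Appendix B: the heavy masses}

Put $A=\phi_2+\phi_3$, $B=\phi_2-\phi_3$, $q=\phi_1+\phi_2$ and $r=\phi_1-\phi_2$. After reordering rows and columns and rescaling them by nonzero factors, the doublet and triplet matrices of~\cite{BMSV,AGir} are
$$
\begin{pmatrix}
\mu&3\kappa B&3\bar\kappa A&\bar\kappa S\\
\bar\kappa B&\xi+2B&0&0\\
\kappa A&0&\xi+2A&S\\
\kappa&0&3&1+3A
\end{pmatrix},\qquad
\begin{pmatrix}
\mu&\kappa r&\bar\kappa q&4\bar\kappa x&\bar\kappa S\\
\bar\kappa r&\xi&0&0&0\\
\kappa q&0&\xi&4x&S\\
2\kappa x&0&2x&\xi+q&S\\
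\kappa&0&1&2&1+q+4x
\end{pmatrix}.
$$
The first row and column belong to $H$.

For the doublets, (\ref{vev}) and (\ref{cubic}) give
$$
\xi+2B=-\frac{p_3}{(1-x)^2}\ ,\qquad (\xi+2A)(1+3A)-3S=-\frac{2p_5}{(1-x)^3}\ .
$$
The full determinant is $-2[\mu(x-1)p_3p_5-2\kappa\bar\kappa p_{10}]/(1-x)^6$, in agreement with (\ref{tune}).

Every term of the triplet determinant contains either $\mu$ or $\kappa\bar\kappa$, so it vanishes when both do. At $x_0$ the lower $4\times4$ block is invertible, and its Schur complement is $\mu-\kappa\bar\kappa\,g_T$ with $g_T\simeq-51.8+5.1i$. This is nonzero for the couplings (\ref{point}), and the triplets are heavy.

The remaining chiral masses are listed in Tables I and II of~\cite{BMSV}. The unmixed ones are products of polynomials in $x$ of degree at most three, divided by powers of $x-1$. Substituting (\ref{x0}), with $x_0^2\simeq0.2745+0.8603i$ and $x_0^3\simeq-0.2717+0.8140i$, shows that none vanishes. The mixed sectors are tabulated for real $x$, but their characteristic polynomials are rational in $x$ and so hold for complex $x$ too. In each of them, the product of the non-Goldstone eigenvalues at $x_0$ is a polynomial in $\lambda_\Sigma/\lambda_\Phi$ that is not identically zero. Its zeros are the finitely many exceptions allowed in Result 1.

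\end{document}
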